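\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the closedness theorem]{A short proof of the closedness theorem \\ in Hensel minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a Hensel minimal field of equicharacteristic zero whose leading term sort $RV$ carries only its algebraic structure. Nowak's closedness theorem says that projections along powers of the valuation ring of $K$ are definably closed. We prove it directly from the preparation axiom of Hensel minimality and the splitting of one extension of abelian groups. Neither cell decomposition nor quantifier elimination for ordered abelian groups is needed. Existence of the limit for definable functions of one variable, originally a step in the proof, is obtained afterwards.
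\end{abstract}

\maketitle

\section{Introduction}

This note deals with a non-trivially valued field $K$ of equicharacteristic zero, regarded in an expansion $\mathcal{L}$ of the language of valued fields. Its theory is supposed to be 1-h-minimal in the sense of Cluckers--Halupczok--Rideau-Kikuchi~\cite{C-H-R}. Following Nowak~\cite{Now}, we also impose

\vspace{1ex}

{\bf Condition~(*).}
\begin{em}
The language $\mathcal{L}$ defines no subsets of the powers of $RV$ beyond those definable in the pure valued field $K$.
\end{em}

\vspace{1ex}

Pure Henselian fields, fields with analytic structure, V-minimal fields and polynomially bounded $T$-convex fields all belong to this setting (see~\cite[Section~1]{Now}). Below, ``definable'' allows arbitrary parameters and ``0-definable'' allows none.

\vspace{1ex}

Section~2 fixes notation and recalls, with their short proofs, two standard lemmas. In Section~3 we give a new proof of the closedness theorem \cite[Theorem~1.2]{Now}. (Its versions for pure Henselian fields are in~\cite{Now-Sel,Now-Sing}.)

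\begin{theorem}\label{clo-th}
Let $D \subset K^{n}$ be a definable set and
$$ \pi: D \times \mathcal{O}_{K}^{m} \longrightarrow D $$
the projection. For every closed definable subset $A$ of $D \times \mathcal{O}_{K}^{m}$, the set $\pi(A)$ is closed in $D$.
\end{theorem}

The proof has two steps. First, a bounded descending definable family in $RV$, indexed by the value group, is ultimately constant. The reason is that, in a suitable elementary extension, the leading term group is a direct product $H \times Q$, where $H$ contains the sets of the family, $Q$ supplies a cofinal set of indices, and the two factors do not interact. Second, a descending definable family of subsets of $\mathcal{O}_{K}$ is prepared by a single finite set $C$. Either a point of $C$ adheres to all its members, or the first step makes it ultimately constant.

\vspace{1ex}

Section~4, on which the closedness theorem does not depend, recovers existence of the limit \cite[Theorem~1.1]{Now}.

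\begin{theorem}\label{limit-th}
Let $f: E \to K$ be a 0-definable function on a set $E \subset K \setminus \{ 0 \}$ accumulating at $0$. Let $W = \{ w_{1},\ldots,w_{s} \} \subset \mathbb{P}^{1}(K)$ be the (finite) set of cluster values of $f$ at $0$. Then $s \geq 1$, and $E$ is a disjoint union of $W$-definable sets $E_{1},\ldots,E_{s}$, each accumulating at $0$, with
$$ \lim_{x \to 0} \, f|E_{i}\,(x) = w_{i}. $$
If $w_{i} \neq \infty$, then $E_{i}$ splits into finitely many $W$-definable pieces as follows. One piece, possibly empty, does not accumulate at $0$. On each of the others, either $f = w_{i}$ or
$$ q \cdot v(f(x) - w_{i}) = p \cdot v(x) + \gamma $$
for some fixed integers $p,q > 0$ and some fixed $\gamma \in vK$.
\end{theorem}

The last assertion concerns the germ of $f$ at $0$. The exceptional piece is left implicit in~\cite{Now}; the function $x(x-1)$ shows that it is needed.

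\vspace{1ex}

We close with a comparison with the two earlier proofs of Theorem~\ref{clo-th} known to us. The original one~\cite{Now} uses Theorem~\ref{limit-th} (obtained there from domain and range preparation), parametrized cell decomposition and fiber shrinking. Acosta L\'opez~\cite{Ac} shows instead that a descending definable family of non-empty closed bounded sets, indexed by the value group, has a common point. He applies K\"onig's lemma to a tree of balls and then uses definable spherical completeness. His method also reaches mixed characteristic, which we do not consider. Both proofs rest on the stabilization of bounded descending families in the value group (\cite[Lemma~4.1]{Now}, \cite[Section~3]{Ac}). Both derive it from the relative quantifier elimination of Cluckers--Halupczok~\cite{C-H}, supplemented in~\cite{Ac} by a cell decomposition for colored linear orders.

We take the idea of stabilization from these two papers, and the formulation of Proposition~\ref{compact} from~\cite{Ac}. Looking for a common point in a preparing set is the device by which chains of balls are handled in~\cite[Lemma~2.7.1]{C-H-R}. The rectangles of Section~3 are the easiest case of the method of Feferman--Vaught~\cite{F-V}. Splitting an exact sequence in a saturated model, in order to separate its two ends, is also well known; see~\cite{A-C-G-Z}, \cite[Section~5]{Ac} for coarsenings in mixed characteristic, and~\cite[Fact~1.26]{H-L-T} for convex subgroups. What we add is that such a splitting proves stabilization outright, in all powers of $RV$, and that in this form stabilization yields the theorem at once.

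\section{Preliminaries on valuations and model theory}

We write $v$, $vK$, $\mathcal{O}_{K}$, $\mathcal{M}_{K}$ and $Kv$ for the valuation, its value group, its ring, the maximal ideal and the residue field. Put
$$ G = G(K) := K^{\times}/(1+\mathcal{M}_{K}), \qquad RV(K) := G \cup \{ 0 \}, $$
and let $rv: K \to RV(K)$ be the natural map. The valuation induces an epimorphism $\bar{v}: G \to vK$ with kernel $(Kv)^{\times}$. The algebraic structure of $RV(K)$, with the point $0$ left out, is $\mathbf{G} := (G, \cdot\,, P, S)$, where
$$ P := \{ \xi \in G: \ \bar{v}(\xi) \geq 0 \}, \qquad
   S := \{ (\xi,\eta,\zeta) \in ((Kv)^{\times})^{3}: \ \xi + \eta = \zeta \}. $$
The field $K$ is Henselian~\cite{C-H-R}, so the pure valued field induces exactly this structure on $G$, by the classical elimination of field quantifiers (\cite{Bas}, \cite[Proposition~4.3]{Fle}). Thus, as in~\cite{Now,Ac}, condition~(*) reads:
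\begin{equation}\label{star}
\text{\em every definable subset of $G^{k}$, $k \geq 1$, is definable in $\mathbf{G}$.}
\end{equation}

For a finite non-empty set $C = \{ c_{1},\ldots,c_{k} \} \subset K$, put
$$ rv_{C}(y) := (rv(y-c_{1}),\ldots,rv(y-c_{k})). $$
One says that $C$ {\em prepares} a set $X \subset K$ if $X$ is a union of fibers of $rv_{C}$. Any larger finite set then prepares $X$ too. The definition of 1-h-minimality \cite[Definition~1.2.3]{C-H-R} includes the following axiom.

\vspace{1ex}

\begin{em}
If $K' \equiv K$ and $B \subset K'$, then every $(B \cup RV(K'))$-definable subset of $K'$ is prepared by a finite $B$-definable set.
\end{em}

\vspace{1ex}

Compactness makes the axiom uniform (cf.~\cite[Proposition~2.6.2]{C-H-R}).

\begin{lemma}\label{prep}
For every definable family $X_{\rho} \subset K$, $\rho \in vK$, there is one finite set $C \subset K$ which prepares all the sets $X_{\rho}$.
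\end{lemma}

\begin{proof}
Let $K' \succ K$ be $|K|^{+}$-saturated. For $\rho \in vK'$, the set $X_{\rho}(K')$ is $(K \cup RV(K'))$-definable. Hence it is prepared by a finite $K$-definable set $C$, and $C \subset K$ because $K \prec K'$. For fixed $C \subset K$, the condition ``$C$ prepares $X_{\rho}$'' on $\rho$ is $K$-definable. By saturation, finitely many such conditions cover $vK'$. Take the union of the corresponding sets $C$.
\end{proof}

The second lemma is a special case of the pure-injectivity of $\aleph_{1}$-saturated abelian groups (see~\cite[Section~10.7]{Hod}).

\begin{lemma}\label{split}
Let $H$ be a subgroup of an abelian group $M$. If the group $H$ is $\aleph_{1}$-saturated and $M/H$ is torsion-free, then $H$ is a direct factor of $M$.
\end{lemma}

\begin{proof}
In additive notation, every system
$$ y_{n} - (n+1)\, y_{n+1} = h_{n}, \qquad n \geq 1, $$
with $h_{n} \in H$ is finitely solvable, hence solvable, in $H$. By the presentation of $\mathbb{Q}$ on the generators $1/n!$, this says that $\mathrm{Ext}(\mathbb{Q},H) = 0$. Now $M/H$ embeds into a direct sum $V$ of copies of $\mathbb{Q}$, so $\mathrm{Ext}(M/H,H)$ is a quotient of $\mathrm{Ext}(V,H) = 0$.
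\end{proof}

A family $X_{\rho}$, $\rho \in vK$, is {\em descending} if $X_{\sigma} \subset X_{\rho}$ whenever $\sigma \geq \rho$. It is {\em ultimately constant} if there is a $\rho_{0}$ with $X_{\rho} = X_{\rho_{0}}$ for all $\rho \geq \rho_{0}$.

\section{Proof of the closedness theorem}

Condition~(*) enters only through the next lemma.

\begin{lemma}\label{stable}
Let $R_{\rho} \subset G^{k}$, $\rho \in vK$, be a descending definable family. Suppose that, for some $\alpha \geq 0$, all coordinates of all points of the sets $R_{\rho}$ have values in $[-\alpha,\alpha]$. Then the family is ultimately constant.
\end{lemma}

\begin{proof}
By~\eqref{star}, the set
$$ R := \{ (\xi,\eta) \in G \times G^{k}: \ \eta \in R_{\bar{v}(\xi)} \} $$
is defined by a formula of $\mathbf{G}$. This fact, the hypotheses and the conclusion are first order, so we may replace $K$ by an elementary extension. Take one whose value group has an element greater than all $n\alpha$, $n \in \mathbb{N}$. Then $\alpha$ lies in a proper convex subgroup $\Delta$. Name $\Delta$ by a predicate and pass to an $\aleph_{1}$-saturated elementary extension of the expanded structure. In it, $\Delta$ is still a proper convex subgroup containing $\alpha$, the group
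$$ H := \bar{v}^{-1}(\Delta) $$
is $\aleph_{1}$-saturated, and $G/H \cong vK/\Delta$ is ordered, hence torsion-free. Lemma~\ref{split} gives a subgroup $Q$ with
$$ G = H \times Q. $$

Call a subset of $G^{n} = H^{n} \times Q^{n}$ {\em rectangular} if it is a finite union of products $X \times Y$, with arbitrary $X \subset H^{n}$ and $Y \subset Q^{n}$. This property is preserved by Boolean operations, Cartesian products, permutations of the $n$ coordinates and coordinate projections. Points, the diagonal and the graph of multiplication are rectangular. So is $S$, being a subset of $H^{3}$. So is $P$, because the convexity of $\Delta$ gives, for $h \in H$ and $q \in Q$,
$$ hq \in P \ \Longleftrightarrow \ (q \neq 1 \ \text{and} \ q \in P) \ \ \text{or} \ \ (q = 1 \ \text{and} \ h \in P). $$
Hence every set definable in $\mathbf{G}$ is rectangular. In particular,
$$ R = \bigcup_{i=1}^{N} X_{i} \times Y_{i}, \qquad X_{i} \subset H^{1+k}, \ \ Y_{i} \subset Q^{1+k}. $$

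Since $\alpha \in \Delta$, all the sets $R_{\rho}$ lie in $H^{k}$. For $q \in Q$ and $\eta \in H^{k}$, the point $(q,\eta)$ has components $(1,\eta) \in H^{1+k}$ and $(q,1,\ldots,1) \in Q^{1+k}$. So $R_{\bar{v}(q)}$ is determined by the set of those $i$ for which $(q,1,\ldots,1) \in Y_{i}$. Thus the family takes only finitely many values on $\bar{v}(Q)$.

Finally, $\bar{v}(Q)$ is cofinal in $vK$. Indeed, the elements $\rho > \Delta$ are cofinal, and if $\rho = \bar{v}(hq) > \Delta$, then $\bar{v}(q) > \Delta$ and $\bar{v}(q^{2}) > \rho$. A descending family with finitely many values on a cofinal set is ultimately constant.
\end{proof}

We now lift this to the field.

\begin{proposition}\label{compact}
Let $X_{\rho}$, $\rho \in vK$, be a descending definable family of non-empty subsets of $\mathcal{O}_{K}$. Then some point of $\mathcal{O}_{K}$ lies in the closure of every $X_{\rho}$.
\end{proposition}

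\begin{proof}
Let $C$ prepare all the sets $X_{\rho}$ (Lemma~\ref{prep}). If a point of $C$ lies in the closure of every $X_{\rho}$, we are done, as $\mathcal{O}_{K}$ is closed. Otherwise, since $C$ is finite and the family is descending, some $X_{\rho_{0}}$ misses a neighborhood of $C$. As $X_{\rho_{0}} \subset \mathcal{O}_{K}$, there is then an $\alpha \geq 0$ such that
$$ -\alpha \leq v(y-c) \leq \alpha \qquad \text{for all} \ y \in X_{\rho_{0}}, \ c \in C. $$
By Lemma~\ref{stable}, the family $R_{\rho} := rv_{C}(X_{\rho} \cap X_{\rho_{0}})$ is ultimately constant. But $X_{\rho} = rv_{C}^{-1}(R_{\rho})$ for $\rho \geq \rho_{0}$. So the family $X_{\rho}$ is ultimately constant too, and its members have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clo-th}]
Projecting along one coordinate at a time, we may assume that $m=1$. Let $a \in D$ lie in the closure of $\pi(A)$. The sets
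$$ X_{\rho} := \{ y \in \mathcal{O}_{K}: \ \exists \, x \ [\, (x,y) \in A \ \wedge \ \min_{i} v(x_{i}-a_{i}) > \rho \,] \} $$
are non-empty and form a descending definable family. By Proposition~\ref{compact}, some $b \in \mathcal{O}_{K}$ lies in the closure of each of them. This means that every neighborhood of $(a,b)$ meets $A$. Since $A$ is closed in $D \times \mathcal{O}_{K}$, we get $(a,b) \in A$, and so $a \in \pi(A)$.
\end{proof}

\begin{remark}\label{rem-dag}
In~\cite[Remark~1.1]{Now} an alternative to~(*) is allowed: $\mathcal{L}$ has an angular component map, so that $G = (Kv)^{\times} \times vK$, and every definable subset of $(Kv)^{k} \times (vK)^{l}$ is a finite union of products $U \times V$ with $V$ definable in the ordered group $vK$. Our proof covers this case too. Use Lemma~\ref{split} to write $vK = \Delta \oplus Q$, so that $H = (Kv)^{\times} \times \Delta$. The addition and the order of $vK$ are rectangular for this decomposition. Hence so are the sets $V$, and so is $R$. The rest is unchanged.
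\end{remark}

\section{Existence of the limit}

For the last assertion of Theorem~\ref{limit-th}, we need a form of the piecewise linearity of definable functions \cite[Corollary~1.10]{C-H}. It too can be proved without quantifier elimination. By a {\em line} we mean a subset of $(vK)^{2}$ given by an equation $q \cdot l = p \cdot k + \gamma$ in the variables $(k,l)$, with $p,q \in \mathbb{Z}$, $q>0$ and $\gamma \in vK$.

\begin{lemma}\label{linear}
If $g$ is a definable function from a subset of $G$ to $vK$, then the points $(\bar{v}(\xi), g(\xi))$ lie on finitely many lines.
\end{lemma}

\begin{proof}
By~\eqref{star}, the relation $\bar{v}(\eta) = g(\xi)$ is definable in $\mathbf{G}$ with finitely many parameters. Let $\Lambda_{0}$ be the group generated by their values and by the least positive element of $vK$, if there is one. Pass to an $\aleph_{1}$-saturated elementary extension. By saturation, it is enough to show that each point $(\bar{v}(\xi), g(\xi))$ lies on one of the countably many lines with $\gamma \in \Lambda_{0}$. Suppose this fails for $\xi$. Then $\delta := g(\xi)$ has infinite order modulo $\Lambda := \Lambda_{0} + \mathbb{Z}\, \bar{v}(\xi)$.

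An element $\lambda$ of the countable set $(\Lambda + \mathbb{Z}\delta) \setminus \Lambda$ is neither zero nor a multiple of a least positive element. So, for each $N \in \mathbb{N}$, there is a $\mu > 0$ with $N\mu < |\lambda|$. By saturation, there are $e_{1}, e_{2},\ldots \in G$ with $e_{n} = e_{n+1}^{n+1}$ such that $\epsilon := \bar{v}(e_{1})$ is positive and $N\epsilon < |\lambda|$ for all these $N$ and $\lambda$. Let $e: \mathbb{Q} \to G$ be the homomorphism with $e(1/n!) = e_{n}$, and let $\Delta$ be the convex subgroup generated by $\epsilon$. Then $\bar{v}(e(\mathbb{Q})) \subset \Delta$, and $\delta$ has infinite order even modulo $\Lambda + \Delta$. Choose a homomorphism $\chi: vK \to \mathbb{Q}$ which vanishes on $\Lambda + \Delta$ and has $\chi(\delta) = 1$, and put
$$ \sigma(\eta) := \eta \cdot e(\chi(\bar{v}(\eta))), \qquad \eta \in G. $$
This is a group automorphism, whose inverse is given by $-\chi$ in place of $\chi$. It fixes all elements with value in $\Lambda + \Delta$, among them $\xi$, the parameters and the elements of $(Kv)^{\times}$; in particular it preserves $S$. It preserves $P$, since it changes only values outside $\Delta$, and those only by elements of $\Delta$. So $\sigma$ is an automorphism of $\mathbf{G}$, and it must preserve the set $\{ \eta: \bar{v}(\eta) = g(\xi) \}$. But it sends elements of value $\delta$ to elements of value $\delta + \epsilon$, a contradiction.
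\end{proof}

(In the setting of Remark~\ref{rem-dag}, use the parameters of the sets $V$ and take the $e_{n}$ with angular component $1$.)

\begin{proof}[Proof of Theorem~\ref{limit-th}]
As in~\cite{Now}, the set $W$ is finite because the frontier of the graph of $f$ has dimension at most zero \cite[Section~5.3]{C-H-R}.

The projective line is the union of two closed copies of $\mathcal{O}_{K}$, and one of them meets all members of a given descending family of non-empty sets. So Proposition~\ref{compact} holds for $\mathbb{P}^{1}(K)$. Apply it to the sets $f(\{ x \in F: v(x) > \rho \})$, where $F \subset E$ is any definable set accumulating at $0$. It follows that $f|F$ has a cluster value at $0$, which belongs to $W$. In particular, $s \geq 1$.

Let $\beta$ be the maximum of $0$ and the values $v(w_{i}-w_{j})$ for distinct finite $w_{i}, w_{j}$. For finite $w_{i}$, put $U_{i} := \{ y: v(y - w_{i}) > \beta \}$. For $w_{i} = \infty$, let $U_{i}$ be the complement in $\mathbb{P}^{1}(K)$ of these balls. The $U_{i}$ are disjoint $W$-definable open neighborhoods of the points $w_{i}$. Put
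$$ E_{i} := f^{-1}(U_{i}) \ \ \text{for} \ i \geq 2, \qquad E_{1} := E \setminus (E_{2} \cup \ldots \cup E_{s}). $$
Each $E_{i}$ contains $f^{-1}(U_{i})$, so it accumulates at $0$. For any definable neighborhood $U$ of $w_{i}$, the image of $F := E_{i} \setminus f^{-1}(U)$ misses a neighborhood of $W$. Hence $F$ does not accumulate at $0$. Thus $f|E_{i}$ tends to $w_{i}$.

Now let $w_{i} \neq \infty$, and put
$$ E' := \{ x \in E_{i}: f(x) \neq w_{i} \}, \qquad l(x) := v(f(x) - w_{i}). $$
Let $C$ prepare all the sets $\{ x \in E': l(x) = \rho \}$, $\rho \in vK$. For $x$ near $0$ we have $rv(x-c) = rv(-c)$ for all $c \in C \setminus \{ 0 \}$, so $l(x)$ depends only on $rv(x)$. By Lemma~\ref{linear}, the points $(v(x),l(x))$ with $x \in E'$ near $0$ lie on finitely many lines $L_{1},\ldots,L_{t}$.

Call a line {\em essential} if it contains such points for $x$ arbitrarily close to $0$. Shrinking the neighborhood of $0$, we may assume that all the $L_{j}$ are essential. They then have $p>0$, because $v(x)$ and $l(x)$ both tend to $\infty$. For given $p$ and $q$, the set of those $\gamma$ which yield an essential line is $W$-definable. It is finite: an essential line shares infinitely many points with some $L_{j}$, so it has the same slope as $L_{j}$, and then $j$ determines $\gamma$. As $vK$ is ordered, each such $\gamma$ is $W$-definable, and hence so is each $L_{j}$.

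The required pieces are $E_{i} \setminus E'$, the sets of those $x \in E'$ for which $L_{j}$ is the first of the lines to contain $(v(x),l(x))$, and the remainder of $E'$, which does not accumulate at $0$.
\end{proof}

\end{document}
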